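# Dividing lines of categories of models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The category of models and elementary embeddings of a complete first-order theory remembers the types of the theory, but not the topology on them. We determine which of the classical properties of a formula can still be read off from this category. The order, independence, tree, $n$-strong order and strict order properties can. The finite cover property cannot, and neither can the position of the theory in Keisler's order.

The main case is the strict order property. We characterise it by the presence of a “jump” in an indiscernible sequence, a condition that mentions no formula. It follows that the strict order property of a countable theory is also determined by the abstract automorphism group of a saturated model of uncountable cardinality $\lambda=\lambda^{<\lambda}$.

**Contents.** Introduction · 1. A primer on bare types · 2. First invariance results · 3. Interlude: narrowing a cut · 4. Strict order · 5. Finite covers

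## Introduction

A complete theory $T$ can be studied through its formulas or through its models. By Makkai's duality [Mak87], nothing is lost in the second approach, provided that the category $\mathsf{Mod}(T)$ is taken together with its ultraproducts. The category alone is a coarser invariant. Its study goes back to Lascar [Las82], who extracted from it the Galois group of $T$ (see also [CCY21]).

Which of Shelah's dividing lines are properties of this category? The answer tells us which of them can be formulated for accessible categories, or for abstract elementary classes independently of their language. Finding the right forms of further dividing lines for such classes is one of the problems listed by Boney and Vasey [BV17].

Categorical formulations are known for stability [LRV19], simplicity [Kam20] and $\mathrm{NSOP}_1$ [Kam23], all in terms of independence relations. Several other lines have been described by generalised indiscernibles [GHS17] or carried over to positive logic [DGK23]. To our knowledge, no description without formulas was available for the *strict order property* (SOP). We give one here, and answer the question for all the properties named in the abstract.

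### Notations

Theories are complete and one-sorted, with infinite models. We write $\mathsf{Mod}(T)$ for the category of models and elementary embeddings. We work in a monster model $\mathfrak M$, as saturated and strongly homogeneous as needed, and all index sets are small. Tuples may be infinite, and a type is *finitary* if it has finitely many variables. Types, formulas and indiscernibility are over the empty set unless stated otherwise. Concatenation of sequences is written $+$.

### Forgetting the topology

Two families of embeddings of a model have the same type exactly when they can be amalgamated. So $\mathsf{Mod}(T)$ knows the sets of types and the restriction maps between them. We call this data the *bare types* of $T$, and we say that two theories are *type-equivalent* when they share it (Definition 1.2). This holds in each of the following situations, where the languages are countable in (b)–(d).

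- **(a)** $\mathsf{Mod}(T)$ and $\mathsf{Mod}(T')$ are equivalent categories.
- **(b)** $T$ and $T'$ have saturated models with isomorphic monoids of elementary self-embeddings.
- **(c)** $T$ and $T'$ have countable saturated models whose automorphism groups are isomorphic as topological groups.
- **(d)** $T$ and $T'$ have saturated models of the same uncountable cardinality $\lambda=\lambda^{<\lambda}$ whose automorphism groups are isomorphic as abstract groups.

The resulting bijections between type spaces need not be continuous, so a formula of $T$ may have no counterpart in $T'$.

### Jumps

Many dividing lines ask that some instances of a formula be consistent and others inconsistent. One can then replace the formula by a complete type, and recover a formula by compactness.

SOP asks instead for an *inclusion* between instances, and an inclusion is not preserved when a formula is strengthened to a type. Nor is it enough to ask for an automorphism-invariant order with an infinite chain. Such an order exists, on infinite tuples, whenever $T$ has $\mathrm{SOP}_n$ for all $n$, and this does not imply SOP [She96].

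What distinguishes a definable order is that some tuple changes its behaviour *abruptly* along an indiscernible sequence. A *jump* (Definition 4.1) expresses this using only equalities of types. We prove that $T$ has SOP if and only if some type has a jump (Theorem 4.6).

### Comparing dividing lines

The table records our answers. A tick means that the property is shared by type-equivalent theories, hence in all of (a)–(d). A cross means that it can differ between two theories that satisfy (a)–(d) simultaneously.

| Property | Invariant | Where |
|---|:-:|---|
| order property, independence property | ✓ | Theorem 2.5 |
| tree property, $\mathrm{TP}_1$, $\mathrm{TP}_2$ | ✓ | Theorem 2.5 |
| $\mathrm{SOP}_n$, for each $n\ge1$ | ✓ | Theorem 2.5 |
| distality | ✓ | Proposition 2.6 |
| strict order property | ✓ | Corollary 4.7 |
| finite cover property | × | Corollary 5.4 |
| class in Keisler's order | × | Corollary 5.4 |

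**Remark.** The first four lines follow from standard facts about indiscernibles, and they overlap with the work cited above. The new argument is the one for SOP. We narrow a cut in an indiscernible sequence until the set of types realised inside it stops shrinking. At that point the definable order can be replaced by two disjoint sets of types, which are closed in every theory with the same bare types.

### Organisation of the paper

Section 1 introduces bare types, shows that (a)–(d) imply type-equivalence, and identifies the conditions that transfer between type-equivalent theories. Section 2 deals with the first four lines of the table.

Section 3 develops the narrowing of cuts, which Section 4 uses to characterise SOP. These two sections do not depend on Section 2. Section 5 constructs two theories with the same models and the same elementary embeddings, only one of which has the finite cover property.

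## 1. A primer on bare types

We first isolate the information shared by the theories in (a)–(d), and then the statements that depend only on this information.

### 1.1. The functor of types

**Definition 1.1.** Let $\pi$ be a complete type and $I$ a non-empty set. We write $S_I(\pi)$ for the set of complete types of families $(a_i)_{i\in I}$ of realisations of $\pi$. A map $u:J\to I$ induces a restriction map $u^*:S_I(\pi)\to S_J(\pi)$. The set-valued functor $S_\bullet(\pi)$ is the functor of *bare types* of $\pi$.

This is a type-space functor in the sense of [BY03], with its topology forgotten. By compactness, $S_I(\pi)$ is the inverse limit of the $S_J(\pi)$ over the finite non-empty $J\subseteq I$. Hence a natural isomorphism $S_\bullet(\pi)\cong S_\bullet(\pi')$ defined on finite sets extends to all sets.

An *extension* of $\pi$ will mean a complete type in more variables that contains $\pi$.

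**Definition 1.2.** Two theories are *type-equivalent* if every finitary complete type of either theory has an extension $\pi$ such that $S_\bullet(\pi)\cong S_\bullet(\pi')$ for some complete type $\pi'$ of the other theory.

**Proposition 1.3.** *In each of the situations (a)–(d), the theories $T$ and $T'$ are type-equivalent.*

*Proof.* By symmetry it suffices to consider a finitary type $\pi_0$ of $T$.

(a) Let $M$ be a model realising $\pi_0$, and let $\pi\supseteq\pi_0$ be the type of an enumeration of $M$. The realisations of $\pi$ in a model $N$ are the elementary embeddings $M\to N$. By elementary amalgamation, two families $(f_i:M\to N)_{i\in I}$ and $(g_i:M\to N')_{i\in I}$ have the same type if and only if there are $h:N\to K$ and $k:N'\to K$ with $hf_i=kg_i$ for all $i$. This describes $S_\bullet(\pi)$ in terms of the category and its object $M$. An equivalence $\Phi$ therefore induces an isomorphism $S_\bullet(\operatorname{tp}M)\cong S_\bullet(\operatorname{tp}\Phi M)$.

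(b) Take for $M$ the given saturated model. Every model of cardinality at most $|M|$ embeds in $M$. For finite $I$, the Löwenheim–Skolem theorem thus allows us to take $N=N'=K=M$ above. The description then involves only the monoid.

(c), (d) Put $\lambda=\omega$ in case (c). Let $M$ and $M'$ be the saturated models, and identify their automorphism groups with a single group $G$. Write $G_a$ for the stabiliser of a tuple $a$.

A subgroup of $G$ contains the stabiliser of a tuple of length $<\lambda$ from $M$ if and only if it contains the stabiliser of such a tuple from $M'$. In case (c) this is the hypothesis. In case (d), both conditions say that the subgroup has index at most $\lambda$. Indeed, these stabilisers have index at most $\lambda^{<\lambda}=\lambda$, and the converse is the small index theorem of Lascar and Shelah [LS93].

We now interleave stabilisers, in the manner of [AZ86]. Starting from $a_0\models\pi_0$, choose increasing sequences of tuples $a_n$ in $M$ and $a'_n$ in $M'$, all of length $<\lambda$, with
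$$G_{a_0}\supseteq G_{a'_0}\supseteq G_{a_1}\supseteq G_{a'_1}\supseteq\cdots.$$
For a subgroup $H$ and a finite set $I$, let $O_H(I)$ be the set of orbits of $G$ on $(G/H)^I$. It is functorial in $I$ and in inclusions of subgroups. By saturation and strong homogeneity, the map $(g_iG_a)_i\mapsto\operatorname{tp}((g_ia)_i)$ identifies $O_{G_a}(I)$ with $S_I(\operatorname{tp}a)$, for tuples $a$ of length $<\lambda$ in either model.

The inverse limit of the $O_H(I)$ along the chain can be computed along either of its two alternating subchains. This gives an isomorphism, natural in $I$,
$$S_I\Big(\operatorname{tp}\bigcup_n a_n\Big)\cong S_I\Big(\operatorname{tp}\bigcup_n a'_n\Big).\qquad\square$$

### 1.2. Bare conditions

**Definition 1.4.** The *bare conditions* on a family $(a_i)_{i\in I}$ of realisations of a complete type are generated as follows.

1. For $u,v:J\to I$, the equality $\operatorname{tp}((a_{u(j)})_j)=\operatorname{tp}((a_{v(j)})_j)$ is a bare condition.
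2. Bare conditions are closed under negation and under set-indexed conjunctions and disjunctions.
3. They are closed under quantification over further families of realisations of the same type.

A type *admits* a bare condition if some family of its realisations satisfies it.

For example, being an indiscernible sequence indexed by a given linear order is a bare condition. A bare condition may also refer to an unspecified type $p\in S_2(\pi)$, since we can add to the family a pair realising $p$.

**Lemma 1.5.** *If $S_\bullet(\pi)\cong S_\bullet(\pi')$, then $\pi$ and $\pi'$ admit the same bare conditions.*

*Proof.* We show by induction that each bare condition on $I$-indexed families defines a subset of $S_I$, and that the isomorphism respects this subset. In clause 1, the subset is the equaliser of $u^*$ and $v^*$. Clause 2 corresponds to Boolean operations. By saturation of the monster model, an existential quantifier corresponds to taking the image under a restriction map $S_{I\sqcup J}\to S_I$. $\square$

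## 2. First invariance results

Here we treat the dividing lines in which the formula can be replaced directly by a complete type.

### 2.1. Localising to a type

For $\mathrm{TP}_1$ the index set is the tree $\omega^{<\omega}$. Its *paths* are the branches, and its *clashes* are the pairs of incomparable nodes. For $\mathrm{TP}_2$ the index set is $\omega\times\omega$. Its paths are the sequences $(i,f(i))_{i<\omega}$, and its clashes are the pairs of distinct indices in one row. In both cases a clash is listed in lexicographic order.

**Definition 2.1.** A complete type $\pi$ *carries* one of the following properties if there are a formula $\varphi(x,y)$ and realisations of $\pi$ as indicated.

- **OP:** $(a_i)_{i<\omega}$, such that $\varphi(a_i,a_j)$ holds exactly when $i<j$.
- **SOP$_n$**, for $n\geq3$: $(a_i)_{i<\omega}$, such that $\varphi(a_i,a_j)$ holds for $i<j$, while $\varphi$ has no directed cycle of length $n$.
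- **IP:** $(a_i)_{i<\omega}$ and $(c_\eta)_{\eta\subseteq\omega}$, such that $\varphi(c_\eta,a_i)$ holds exactly when $i\in\eta$.
- **TP$_1$, TP$_2$:** a family $(a_i)$ on the index set and a tuple $c_P$ for each path $P$, such that $\varphi(c_P,a_i)$ holds for $i\in P$, while $\varphi(x,a_i)\wedge\varphi(x,a_j)$ is inconsistent for each clash $(i,j)$.

Without the reference to $\pi$, these are the usual definitions for $T$.

We use the following consequence of the modelling theorems for strongly indiscernible trees and indiscernible arrays [TT12, KKS14].

**Fact 2.2.** *Any family indexed by the tree or the array can be replaced by a* uniform *one: its paths are indiscernible sequences of a single type, and its clashes have a single type. The replacement preserves every formula true of all increasing $k$-tuples along paths, and every formula true of all clashes.*

**Lemma 2.3.** *If $T$ has one of the properties of Definition 2.1, then some finitary type carries it. If a type carries it, so does every extension.*

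*Proof.* For the second claim, complete each tuple to a realisation of the extension and add dummy variables to $\varphi$.

For OP and $\mathrm{SOP}_n$, take an indiscernible witness. For IP, take an indiscernible sequence $(a_i)$ and a tuple $c$ such that $\varphi(c,a_i)$ holds exactly for even $i$. Every infinite subsequence is conjugate to $(a_i)$, so all the $c_\eta$ can be taken conjugate to $c$. For the tree properties, take a uniform witness. Its paths are conjugate, so the $c_P$ can be taken conjugate to a single $c$. In these last cases the type of a concatenation $a_ic$ carries the property. $\square$

### 2.2. Removing the formula

**Proposition 2.4.** *For each property of Definition 2.1 there is a bare condition such that every type carrying the property admits the condition, and every theory with a type admitting the condition has the property.*

*Proof.* **OP.** The condition asks for an indiscernible sequence with $\operatorname{tp}(a_0,a_1)\ne\operatorname{tp}(a_1,a_0)$. It follows from a witness by Ramsey's theorem and compactness. Conversely, a formula separating the two types yields the order property.

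**SOP$_n$.** The condition asks for an indiscernible sequence such that $r=\operatorname{tp}(a_0,a_1)$ has no directed cycle of length $n$. Again it follows by extracting an indiscernible sequence. Conversely, by compactness, some formula in $r$ has no such cycle.

**IP.** The condition asks for an indiscernible sequence $(a_i)_{i<\omega}$, a tuple $c$ and types $p\neq q$, with $\operatorname{tp}(c,a_i)=p$ for even $i$ and $\operatorname{tp}(c,a_i)=q$ for odd $i$. A formula separating $p$ from $q$ then alternates infinitely often, and so has IP.

Suppose that $\pi$ carries IP, and extract an indiscernible sequence from the witness. By compactness, some $c\models\pi$ satisfies $\varphi(c,a_i)$ exactly for even $i$. Now extract a sequence indiscernible over $c$ from the pairs $(a_{2i},a_{2i+1})$. The interleaved sequence is still indiscernible, and it satisfies the condition.

**TP$_1$, TP$_2$.** The condition asks for a uniform family $(a_i)$ and a type $p$ with two properties. For each path there is $c$ with $\operatorname{tp}(c,a_i)=p$ along that path, and for no clash is there such a $c$. Given these, compactness provides a formula in $p$ that is inconsistent on one clash. By uniformity it is inconsistent on all of them.

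Suppose that $\pi$ carries the property. Apply Fact 2.2, which preserves the consistency of $\pi(x)\cup\{\varphi(x,a_i):i\in P\}$ for paths $P$. By Ramsey's theorem and compactness, this set has a realisation $c$ over which the path $P$ is indiscernible. Let $p=\operatorname{tp}(c,a_i)$ for $i\in P$. All paths are conjugate and $\varphi\in p$, so the condition holds. $\square$

**Theorem 2.5.** *Type-equivalent theories agree on OP, IP, $\mathrm{TP}_1$, $\mathrm{TP}_2$, the tree property, and $\mathrm{SOP}_n$ for each $n\geq1$.*

*Proof.* Suppose that $T$ has a property from Definition 2.1. By Lemma 2.3, it is carried by a type $\pi$ such that $S_\bullet(\pi)\cong S_\bullet(\pi')$ for some type $\pi'$ of $T'$. Proposition 2.4 and Lemma 1.5 show that $T'$ has the property.

For the remaining cases, a theory has the tree property if and only if it has $\mathrm{TP}_1$ or $\mathrm{TP}_2$ [She90, III.7.11]. For theories, $\mathrm{TP}_1$ is equivalent to $\mathrm{SOP}_2$ [KK11], and $\mathrm{SOP}_2$ is equivalent to $\mathrm{SOP}_1$ [Mut22]. $\square$

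Recall from [Sim13] that an NIP theory fails to be *distal* when it has a dense indiscernible sequence $I$, two distinct Dedekind cuts of $I$, and tuples $d_1,d_2$ that can be inserted in these cuts separately, but not together, without destroying indiscernibility. Distal theories are NIP by definition.

**Proposition 2.6.** *Type-equivalent theories agree on distality.*

*Proof.* By Theorem 2.5 we may assume that both theories are NIP. Let $I,d_1,d_2$ be as above in $T$, with finite tuples of type $\pi_0$. Let $\pi$ be any extension of $\pi_0$. By extraction and an automorphism, enlarge the terms of $I$ to obtain an indiscernible sequence $I^+$ of realisations of $\pi$.

Simon's strong base change lemma [Sim13, Lemma 2.8] lets us move $(d_1,d_2)$, without changing its type over $I$, so that each $d_k$ realises the limit type over $I^+$ of the left side of its cut. Enlarge $d_k$ to a realisation of the corresponding limit type of the sequence $I^+$. The enlarged tuples can be inserted in $I^+$ separately, but not together.

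This is a bare condition. For a suitable $\pi$ it therefore transfers to $T'$. Restricting to finitely many coordinates that witness the failure of indiscernibility shows that $T'$ is not distal. $\square$

## 3. Interlude: narrowing a cut

We now prepare for the strict order property. Fix a complete type $\pi$; all tuples in this section realise it. The language of cuts and fillings is borrowed from [Sim13], but we make no NIP assumption.

### 3.1. Filling a cut

**Definition 3.1.** A *cut* is a pair $(L,R)$ of non-empty sequences such that $L+R$ is indiscernible, $L$ has no last term, and $R$ has no first term. A sequence $J$ *fills* the cut if $L+J+R$ is indiscernible.

Since $L+R$ is infinite, all filling sequences of a given order type have the same type over $L\cup R$. By compactness they exist in every order type, and a given filling sequence can be enlarged by inserting new terms at any chosen positions.

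**Definition 3.2.** Let $c$ be a tuple and $\varphi(x,y)$ a formula. A cut $(L,R)$ is *split* by $\varphi(c,y)$ if this formula fails on every term of $L$ and holds on every term of $R$.

**Lemma 3.3.** *A cut split by $\varphi(c,y)$ is filled by a sequence $(a,a',b',b)$ such that $\varphi(c,y)$ fails on $a,a'$ and holds on $b',b$.*

*Proof.* Finitely many of the requirements mention only finitely many terms of $L$ and $R$. They are met by two later terms of $L$ and two earlier terms of $R$. Compactness concludes. $\square$

### 3.2. Tight cuts

**Definition 3.4.** A *narrowing* of $(L,R)$ is a cut of the form $(L+J,K+R)$, where $J$ and $K$ may be empty. The *trace* of $(L,R)$ on a tuple $c$ is
$$Z_c(L,R)=\{\operatorname{tp}(c,d): d\text{ fills }(L,R)\}\subseteq S_2(\pi).$$
A cut split by $\varphi(c,y)$ is *tight* if every narrowing that is still split by $\varphi(c,y)$ has the same trace on $c$.

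The types in a trace are taken over the empty set. All traces therefore lie in one fixed set, however long the cuts become.

**Lemma 3.5.** *Every cut split by $\varphi(c,y)$ has a tight narrowing split by $\varphi(c,y)$.*

*Proof.* A tuple that fills a narrowing also fills the original cut, so traces decrease under narrowing.

Suppose that the lemma fails. We build successive narrowings $(L_\alpha,R_\alpha)$ for $\alpha<|S_2(\pi)|^+ +\omega$, all split by $\varphi(c,y)$. At successor stages we make the trace strictly smaller. At limit stages we take unions on each side. The result is again a split cut, because indiscernibility has finite character and the unions acquire no endpoint next to the cut.

This gives a strictly decreasing chain of subsets of $S_2(\pi)$ with more steps than $S_2(\pi)$ has elements, which is impossible. $\square$

**Remark 3.6.** There is an analogous fact about prime spectra: between two distinct comparable prime ideals lie two adjacent ones [Kap70, Theorem 11]. A tight cut plays the role of the adjacent pair.

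## 4. Strict order

Recall that $T$ has SOP if there are a formula $\psi(x,y)$ and tuples $(a_i)_{i<\omega}$ with
$$\psi(\mathfrak M,a_0)\subsetneq\psi(\mathfrak M,a_1)\subsetneq\cdots.$$
Parameters in $\psi$ are harmless, since they can be appended to each $a_i$.

We first define jumps and show that they produce such a formula. We then use tight cuts to prove the converse.

### 4.1. Jumps

**Definition 4.1.** Let $\pi$ be a complete type. Consider a cut $(L,R)$ of realisations of $\pi$, a realisation $c$ of $\pi$, and types $p,q\in S_2(\pi)$. Call a tuple $a$

- *early* if there is $d$ such that $(a,d)$ fills the cut and $\operatorname{tp}(c,d)=p$;
- *late* if there is $d$ such that $(d,a)$ fills the cut and $\operatorname{tp}(c,d)=q$.

These data form a *jump* of $\pi$ if the following hold.

- **(J1)** No tuple is both early and late.
- **(J2)** Whenever $(a,b)$ fills the cut, $a$ is early or $b$ is late.
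- **(J3)** For some $(a,b)$ filling the cut, $a$ is early and $b$ is late.

For given order types of $L$ and $R$, being a jump is a bare condition.

**Example 4.2.** In a dense linear order, take an increasing cut with $L<c<R$. Let $p$ say $d<c$ and let $q$ say $c<d$. An element filling the cut is early if it lies below $c$, and late if it lies above $c$. The element $c$ is neither early nor late, which is why (J2) is stated for pairs.

**Proposition 4.3.** *If some complete type of $T$ has a jump, then $T$ has SOP.*

*Proof.* Let $A$ be the set of all coordinates of the terms of $L+R$. Put $t(x)=\operatorname{tp}(c/A)$, and let $r(y,y')$ be the complete type over $A$ of a filling pair. Consider the conditions
$$\begin{aligned}
\mathrm{Early}(x,y)&:\quad t(x)\wedge\exists z\,\big(r(y,z)\wedge p(x,z)\big),\\
\mathrm{Late}(x,y)&:\quad t(x)\wedge\exists z\,\big(r(z,y)\wedge q(x,z)\big).
\end{aligned}$$
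They define closed subsets of the Stone space $S_{xy}(A)$, being projections of closed sets.

Automorphisms over $A$ show that (J1) and (J2) hold with any realisation of $t$ in place of $c$. By (J1), the two closed sets are disjoint. Choose a formula $\varphi(x,y)$ over $A$ that is false on $\mathrm{Early}$ and true on $\mathrm{Late}$.

Suppose that $t(c')$, $r(a,b)$ and $\varphi(c',a)$ hold. Then $\mathrm{Early}(c',a)$ fails, so (J2) gives $\mathrm{Late}(c',b)$, and hence $\varphi(c',b)$. Thus
$$t(x)\cup r(y,y')\ \vdash\ \varphi(x,y)\to\varphi(x,y').$$
By compactness, $t$ can be replaced here by a single formula $\theta(x)\in t$. Put $\psi(x,y)=\theta(x)\wedge\varphi(x,y)$. Then $\psi(\mathfrak M,a)\subseteq\psi(\mathfrak M,b)$ for every filling pair $(a,b)$.

For the pair given by (J3), the tuple $c$ shows that this inclusion is strict. Since $r$ is complete, the inclusion is strict for every filling pair. A filling sequence of order type $\omega$ now witnesses SOP for $\psi$, which involves only finitely many variables and parameters. $\square$

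### 4.2. From an order to a jump

**Definition 4.4.** A complete type $\pi$ *carries SOP* if some strict partial order, definable without parameters, has an infinite chain of realisations of $\pi$.

If $\psi$ witnesses SOP, then $\psi(\mathfrak M,y)\subsetneq\psi(\mathfrak M,y')$ defines such an order, and Ramsey's theorem gives a chain of tuples of a single type. So a theory with SOP has a finitary type that carries it. Adding dummy variables shows that every extension of this type carries it too.

**Proposition 4.5.** *Every type that carries SOP has a jump.*

*Proof.* Let $<$ be the order. Take an increasing indiscernible sequence $(e_t)_{t\in\mathbb Q}$ of realisations of the type, and put $c=e_0$. The cut $((e_t)_{t<0},(e_t)_{t>0})$ is split by $c<y$. By Lemma 3.5 it has a tight narrowing $(L,R)$. By indiscernibility, every sequence filling $(L,R)$ is increasing.

By Lemma 3.3, the trace $Z_c(L,R)$ contains a type $p$ that includes $\neg(x<y)$ and a type $q$ that includes $x<y$. We show that $(L,R),c,p,q$ is a jump.

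**Claim.** *Let $(a,b)$ fill the cut. If $c\not<b$, then $a$ is early. If $c<a$, then $b$ is late.*

Suppose that $c\not<b$. Insert a sequence $J$ of order type $\omega$ so that
$$L+(a)+J+(b)+R$$
is indiscernible. Every term of $(a)+J$ lies below $b$, so none lies above $c$. Hence $(L+(a)+J,\,R)$ is a narrowing split by $c<y$. By tightness, its trace still contains $p$. So there is $d$ with $\operatorname{tp}(c,d)=p$ such that $L+(a)+J+(d)+R$ is indiscernible. In particular $(a,d)$ fills $(L,R)$, and $a$ is early.

Suppose that $c<a$. Insert between $a$ and $b$ a sequence $K$ ordered like the negative integers. Every term of $K+(b)$ lies above $c$, so $(L,\,K+(b)+R)$ is a narrowing split by $c<y$. Its trace contains $q$, and a tuple witnessing this shows that $b$ is late. This proves the claim.

We can now check the three conditions.

(J1) If $a$ is early, then $a<d$ for some $d$ with $c\not<d$, so $c\not<a$. If $a$ is late, then $c<d<a$ for some $d$, so $c<a$. These cannot both hold.

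(J2) Let $(a,b)$ fill the cut, and choose $e$ so that $(a,e,b)$ fills it. If $c\not<e$, the claim applied to $(a,e)$ shows that $a$ is early. If $c<e$, the claim applied to $(e,b)$ shows that $b$ is late.

(J3) Take $(a,a',b',b)$ from Lemma 3.3. The claim, applied to $(a,a')$ and to $(b',b)$, shows that $a$ is early and $b$ is late. $\square$

### 4.3. The characterisation

**Theorem 4.6.** *Let $T$ be a complete theory, and let $M$ be a model realising all finitary types over the empty set. The following are equivalent:*

1. *$T$ has the strict order property;*
2. *some finitary complete type has a jump;*
3. *the type of an enumeration of $M$ has a jump;*
4. *some complete type has a jump.*

*Proof.* If $T$ has SOP, then a finitary type carries it. This type is realised in $M$, so the type of $M$ carries SOP as well. Proposition 4.5 gives 2 and 3. Each of these implies 4, and 4 implies 1 by Proposition 4.3. $\square$

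By the proof of Proposition 1.3, condition 3 is a statement about arrows out of $M$ in $\mathsf{Mod}(T)$. This gives the fifth line of the table.

**Corollary 4.7.** *If $T$ and $T'$ are type-equivalent, and in particular in each of the situations (a)–(d), then $T$ has the strict order property if and only if $T'$ does.*

*Proof.* Suppose that $T$ has SOP, and take a finitary type carrying it. This type has an extension $\pi$ with $S_\bullet(\pi)\cong S_\bullet(\pi')$ for some type $\pi'$ of $T'$. By Proposition 4.5, $\pi$ has a jump. By Lemma 1.5, so does $\pi'$. By Proposition 4.3, $T'$ has SOP. The converse is symmetric. $\square$

**Remark 4.8.** Definition 4.1 makes sense in any abstract elementary class with a monster model, with types read as orbits. Theorem 4.6 shows that the resulting notion is SOP when the class is elementary.

## 5. Finite covers

It remains to show that the topology on types cannot always be dispensed with. Recall that $T$ has the *finite cover property* if, for some formula $\chi(x,y)$ and arbitrarily large finite $k$, there are $k$ instances of $\chi$ that are inconsistent although any $k-1$ of them are consistent.

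We present one class of structures in two languages. A certain family of finite equivalence relations will be uniformly definable in the first language only.

### 5.1. Two presentations of one class

Fix a sequence $(k_n)_{n<\omega}$ in $\{1,2,\dots,\infty\}$ that takes the values $1$ and $\infty$ infinitely often, and every other value exactly once. Put $D=\{n:2\le k_n<\infty\}$.

**Definition 5.1.** Let $T$ be the theory of the structures $(M;E,F,(P_n)_{n<\omega})$ such that:

1. $E$ and $F$ are equivalence relations, $F$ refines $E$, and all $F$-classes are infinite;
2. the $P_n$ are distinct $E$-classes, and $P_n$ contains $k_n$ classes of $F$, where $\infty$ means infinitely many;
3. every other $E$-class contains either one or infinitely many $F$-classes.

Condition 3 is first-order: for each $n\in D$, it says that $P_n$ is the only $E$-class containing exactly $k_n$ classes of $F$.

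From $M\models T$ we form a structure
$$M'=(M;E,F',(P_n)_{n<\omega},(F_n)_{n\in D}).$$
Here $F_n$ is the restriction of $F$ to $P_n$. The relation $F'$ agrees with $E$ on the $P_n$ for $n\in D$, and with $F$ elsewhere.

The structures $M'$ also form an elementary class, whose theory we call $T'$. Its axioms say the following.

- $E$ and $F'$ are equivalence relations, $F'$ refines $E$, and all $F'$-classes are infinite.
- Every $E$-class contains one or infinitely many $F'$-classes.
- The $P_n$ are distinct $E$-classes, and $P_n$ is a single $F'$-class exactly when $k_n<\infty$.
- For $n\in D$, the relation $F_n$ partitions $P_n$ into $k_n$ infinite classes.

The assignment $M\mapsto M'$ is a bijection between the models of $T$ and those of $T'$.

Call an element *thin* if its $E$-class is a single $F$-class. Call a partial injection between models of $T$ *good* if it preserves and reflects $E$, $F$, all the $P_n$, and thinness.

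**Lemma 5.2.** *For a partial injection $f$ from $M$ to $N$, the following are equivalent: $f$ is good; $f$ is elementary from $M$ to $N$; $f$ is elementary from $M'$ to $N'$.*

*Proof.* A map that is elementary for $T$ is clearly good. So is a map that is elementary for $T'$. Indeed, on $P_n$ with $n\in D$, the relation $F$ is $F_n$ and no element is thin. On any other $E$-class, $F$ is $F'$ and thinness is defined from $F'$.

Conversely, let $f$ be good. We may assume that it is finite. Pass to $\omega$-saturated elementary extensions, for $T$ or for $T'$ according to the conclusion sought. By the first paragraph, $f$ remains good.

Since $1$ and $\infty$ each occur infinitely often among the $k_n$, both extensions contain, outside the $P_n$, infinitely many thin $E$-classes and infinitely many $E$-classes with infinitely many $F$-classes. The finite good maps between the extensions therefore form a back-and-forth system. They preserve the relations of both languages, so $f$ is elementary. $\square$

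**Theorem 5.3.** *The theories $T$ and $T'$ are complete, countable and $\omega$-stable. The assignment $M\mapsto M'$ is an isomorphism $\mathsf{Mod}(T)\cong\mathsf{Mod}(T')$ that preserves underlying sets and saturation. However, $T$ has the finite cover property and $T'$ does not.*

*Proof.* Lemma 5.2 applied to the empty map gives completeness. Applied to total maps, it shows that the two theories have the same elementary embeddings. It also identifies their types over any set of parameters, so they have the same saturated models. Over a countable set there are only countably many such $1$-types, which gives $\omega$-stability.

In $T$, consider the formula
$$\chi(x,y)=xEy\wedge\neg\,xFy.$$
For $n\in D$, choose representatives $b_1,\dots,b_{k_n}$ of the $F$-classes in $P_n$. The formulas $\chi(x,b_i)$ are inconsistent, while any $k_n-1$ of them are consistent. So $T$ has the finite cover property.

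Suppose that $T'$ had it too. Then so would its reduct to $E$, $F'$ and the symbols $P_n,F_n$ with $n<N$, for some $N$. This reduct is stable. It is also $\omega$-categorical: apart from the finitely many named classes, a model has infinitely many $E$-classes of each of the two permitted kinds, and no others.

By Shelah's theorem [She90, II.4.4], a stable theory with the finite cover property has a uniformly definable family of equivalence relations whose numbers of classes take arbitrarily large finite values. An $\omega$-categorical theory has no such family, because the parameters of the family have only finitely many types. This is a contradiction. $\square$

This completes the table.

**Corollary 5.4.** *Neither the finite cover property nor the class of a theory in Keisler's order is determined by any of the data in (a)–(d).*

*Proof.* Being $\omega$-stable, $T$ has a saturated model $M$ in every infinite cardinality. By Theorem 5.3, $M'$ is saturated, and it has the same elementary self-embeddings and automorphisms as $M$. Thus $T$ and $T'$ satisfy (a)–(c), and they satisfy (d) for every uncountable $\lambda=\lambda^{<\lambda}$.

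They differ on the finite cover property. The least class in Keisler's order consists exactly of the countable theories without that property [She90, VI.5.8], so they also lie in different classes. $\square$

**Remark 5.5.** Theorem 4.6 describes SOP by the existence of a configuration of embeddings. It does not describe it by a spectrum of cardinals, as is possible for stability, and we do not know whether such a description exists.
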